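\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\cl}{\operatorname{cl}_\kappa}
\newcommand{\ext}{\operatorname{e}}
\newcommand{\hext}{\widehat{\operatorname{e}}}
\newcommand{\rcp}[1]{\operatorname{RC}^+(#1)}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\GS}{\mathrm{GCH}+\square}

\title[Maximal resolvability and small extent]
{In $L$, regular spaces of small extent are maximally resolvable}
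\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy proved that a regular space $X$ is
$\omega$-resolvable if its dispersion character $\Delta(X)$ exceeds its extent
$\ext(X)$, and they asked whether it must be maximally resolvable. We prove that it
must if $V=L$. For regular Lindel\"of spaces of uncountable dispersion character
GCH and global square suffice. This settles, under these hypotheses, the case
left open by Lipin.

We also obtain maximal resolvability in ZFC when $|X|=\Delta(X)=\sigma^+$ for a
cardinal $\sigma$ with $\sigma^{\ext(X)^+}=\sigma$. We do not decide whether the
general statement is a theorem of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

A space $X$ is \emph{$\lambda$-resolvable} if it has $\lambda$ pairwise disjoint
dense subsets. Such a $\lambda$ cannot exceed the \emph{dispersion character}
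$\Delta(X)$, the least size of a non-empty open set, and $X$ is \emph{maximally
resolvable} if this bound is attained. We write $\ext(X)$ for the \emph{extent} of
$X$, the supremum of the sizes of its closed discrete subsets, and $\hext(X)$ for the
least cardinal that is not the size of such a subset. Regular spaces are assumed to be $T_1$.

Malychin asked whether regular Lindel\"of spaces with $\Delta(X)>\omega$ are
$2$-resolvable, and Pavlov \cite{P} and Filatova \cite{F} showed that they are. Both
of their results are contained in the main theorem of Juh\'asz, Soukup and
Szentmikl\'ossy \cite[Theorem 3.1]{JSS}: if $\kappa$ is an uncountable regular
cardinal and $X$ is a regular space with
\begin{equation}\label{eq:hyp}
\Delta(X)\ge\kappa\ge\hext(X),
\end{equation}
in particular if $\Delta(X)>\ext(X)$, then $X$ is $\omega$-resolvable. For countable
extent they later extended this to spaces whose topology is generated by subspaces of
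countable extent \cite{JSS2}, again with the conclusion $\omega$-resolvable.

Two questions were raised in \cite{JSS}. Is every regular space with
$\Delta(X)>\ext(X)$ maximally resolvable? Is this true at least of regular Lindel\"of
spaces with $\Delta(X)>\omega$? The strongest earlier result that we know is due to
Lipin \cite{Li}. It answers the second question when $|X|=\Delta(X)$ has uncountable
cofinality. As Lipin points out, in the remaining case, of countable cofinality, even
$\omega_1$-resolvability was unknown. His method needs complete accumulation points,
which a bound on the extent does not supply.

Our main result, theorem \ref{tm:main}, says that if $V=L$ then every regular space
satisfying (\ref{eq:hyp}) is maximally resolvable. So in $L$ the theorem of \cite{JSS}
holds with the best possible conclusion, for all cardinalities, and both questions have
affirmative answers. It also follows that in $L$ all crowded countably compact regular
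spaces are maximally resolvable; Pytkeev \cite{Py} had shown in ZFC that they are
$\omega_1$-resolvable. If $\Delta(X)>\kappa$, and also if $X$ is Lindel\"of, we only need
GCH and global square.

These results show that neither question has a counterexample in ZFC (if ZFC is
consistent). We have not been able to remove the set-theoretic assumptions in general,
nor to show that they are needed. We do remove them for a proper class of cardinalities in
theorem \ref{tm:zfc}.

The hardest case is that of a singular $|X|=\Delta(X)$. The difficulty is that an open set
may meet each piece of a decomposition of $X$ in a set much smaller than that piece. We
construct two colourings of $X$ and show that on some open set one of them has dense colour
classes. They are defined by a recursion on cardinality, in the spirit of Weiss's theorem on
Bernstein decompositions of Hausdorff spaces and of its proof by Davies trees in \cite{SS}.

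\section{Preliminary results}

As in \cite{JSS}, $\rcp X$ denotes the family of non-empty regular closed subsets of $X$,
and a \emph{chain decomposition} of a set is an increasing continuous sequence of subsets that
starts with $\empt$ and covers it. The \emph{$<\rho$-closure} of $A\subs X$ is
$\bigcup\{\overline B: B\in[A]^{<\rho}\}$, and $A$ is \emph{$<\rho$-closed} if it equals its
$<\rho$-closure. For $\rho=\kappa^+$ we write $\cl A$ and say \emph{$\kappa$-closed}. The set
$\cl A$ is $\kappa$-closed, and in a Hausdorff space
$|\cl A|\le|A|^\kappa\cdot2^{2^\kappa}$. The condition $\hext(X)\le\kappa$ says that every
set of size $\kappa$ has an accumulation point, so it passes to $\kappa$-closed subspaces.

We shall use two known resolvability results.

\begin{theorem}[El'kin, see {\cite[Theorem 2.1]{JSS}}]\label{tm:el}
If every non-empty open subset of $X$ includes a non-empty $\lambda$-resolvable subspace then
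$X$ is $\lambda$-resolvable.
\end{theorem}

\begin{theorem}[Lipin, {\cite[Theorem 4.6]{Li}}]\label{tm:li}
Let $X$ be a regular space with $|X|=\Delta(X)=\lambda$. If every subset of $X$ of size
$\cf(\lambda)$ has a complete accumulation point then $X$ is $\lambda$-resolvable.
\end{theorem}

Every non-empty open subset of a regular space $X$ includes some $R\in\rcp X$ with
$|R|=\Delta(R)\ge\Delta(X)$. By theorem \ref{tm:el}, $X$ is maximally resolvable as soon as each
such $R$ has a non-empty $|R|$-resolvable subspace.

For a set of ordinals $C$ let $C(i)$ be its $i$-th element and $\acc(C)$ the set of its limit
points below $\sup C$. We write $\square$ for Jensen's \emph{global square}: there are clubs
$C_\alpha\subs\alpha$, for all singular limit ordinals $\alpha$, such that $\otp C_\alpha<\alpha$,
and every $\beta\in\acc(C_\alpha)$ is singular and satisfies $C_\beta=C_\alpha\cap\beta$. This
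holds in $L$ (see \cite{FK}). For each uncountable cardinal $\sigma$ it implies $\square_\sigma$
(see \cite{CF}), that is, the existence of clubs $C_\alpha\subs\alpha$ of order type $\le\sigma$,
for limit $\alpha<\sigma^+$, with the same coherence property.

We begin with two partition lemmas. The first concerns a variant of the fat sets of \cite{AS}.
The splitting of a coordinate in its proof comes from the usual proof of Solovay's theorem on
stationary sets.

\begin{definition}
Let $\cf(\eta)>\kappa$. A set $S$ of ordinals is \emph{$\kappa$-fat in $\eta$} if for every club
$D\subs\eta$ the set $S\cap D$ includes a closed set of order type $\kappa+1$.
\end{definition}

\begin{lemma}\label{lm:fat}
Assume $\square$ and let $\kappa$ be an uncountable regular cardinal. There is
$f:\Ord\to\Ord$ such that $f^{-1}\{\xi\}$ is $\kappa$-fat in $\eta$ whenever $\nu>\kappa$ is a
successor cardinal, $\cf(\eta)=\nu$ and $\xi<\nu$.
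\end{lemma}

\begin{proof}
Fix a global square sequence and consider $\nu=\sigma^+>\kappa$. By Fodor's lemma there are
$\varepsilon<\nu$ and a stationary set $S\subs\nu\setm(\sigma+1)$ of ordinals of cofinality
$\kappa$ with $\otp C_\delta=\varepsilon$ for $\delta\in S$. For some $j<\varepsilon$ the set
$$\Xi_j=\big\{v<\nu:\{\delta\in S:C_\delta(j)=v\}\text{ is stationary}\big\}$$
has size $\nu$. Otherwise one $\zeta<\nu$ would bound all the $\Xi_j$. But each
$\delta\in S$ above $\zeta$ has a $j$ with $C_\delta(j)>\zeta$, and Fodor's lemma makes both $j$
and $C_\delta(j)$ constant on a stationary set, a contradiction.

Fix such a $j=j_\nu$ and a map $\pi_\nu:\nu\to\nu$ that takes $\Xi_j$ onto $\nu$. Let $T_\nu$ be
a club in $\varepsilon$ of order type $\kappa$ consisting of limit ordinals above $j$, and put
$$Z_\nu=\big\{\alpha:\sigma<\alpha<\nu,\ \alpha\text{ is limit},\
\otp C_\alpha\in T_\nu\cup\{\varepsilon\}\big\}.$$
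Define $f(\alpha)=\pi_\nu(C_\alpha(j_\nu))$ for $\alpha\in Z_\nu$, $f(\alpha)=f(\otp C_\alpha)$
for singular limit ordinals $\alpha$ that lie in no $Z_\nu$, and $f(\alpha)=0$ otherwise.

We fix $\nu=\sigma^+$ and $\xi<\nu$, and argue by induction on the ordinals $\eta$ of cofinality
$\nu$. Let $D$ be a club in $\eta$. If $\eta=\nu$, pick $\delta\in S\cap\acc(D)$ with
$\pi_\nu(C_\delta(j_\nu))=\xi$. Then
$$\{\delta\}\cup\big(\{C_\delta(i):i\in T_\nu\}\cap D\setm(\sigma+1)\big)$$
is a closed subset of $D$ of order type $\kappa+1$. By coherence it lies in $Z_\nu$ and $f$ takes
the value $\xi$ on it.

If $\eta>\nu$ then $\eta$ is singular, and $\alpha\mapsto\otp C_\alpha$ maps $\acc(C_\eta)$
increasingly and continuously onto a club in $\bar\eta=\otp C_\eta<\eta$. Some club
$E\subs\acc(C_\eta)$ misses all the sets $Z_\mu$. Indeed, if $\eta$ is a cardinal then we may take
$E$ to consist of cardinals. If not, then above $|\eta|$ the set $\acc(C_\eta)$ can meet only
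$Z_{|\eta|^+}$, and in at most $\kappa<\nu$ points. On $E$ we have $f(\alpha)=f(\otp C_\alpha)$.
Now apply the inductive hypothesis to the image of $D\cap E$ in $\bar\eta$, and pull back the
resulting closed set.
\end{proof}

The second lemma adapts the least counterexample argument by which Jensen \cite{Je} proved
$\diamondsuit$.

\begin{lemma}\label{lm:L}
Assume $V=L$. Let $\lambda$ be an uncountable regular cardinal and $P$ a set of pairs
$\langle\delta,a\rangle$ with $a\subs\delta<\lambda$. For $W\subs\lambda$ put
$$T(W)=\{\delta<\lambda:\langle\delta,W\cap\delta\rangle\in P\}.$$
Then there is $g:\lambda\to\lambda$ such that $g[T(W)]=\lambda$ whenever $T(W)$ is stationary.
\end{lemma}

\begin{proof}
Given $g\restriction\delta$, call $\langle a,\zeta\rangle$ a \emph{candidate at $\delta$} if
$\langle\delta,a\rangle\in P$ and $\zeta\in\delta\setm g[T(a)\cap\delta]$. Let $g(\delta)$ be the
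second coordinate of the $<_L$-least candidate, or $0$ if there is none.

Suppose that $g$ fails, and let $\langle W,\xi\rangle$ be the $<_L$-least pair with $T(W)$
stationary and $\xi\in\lambda\setm g[T(W)]$. Choose $M\prec L_{\lambda^+}$ containing
$\lambda,P,g,W,\xi$ such that $\delta=M\cap\lambda\in T(W)$, and let $\pi:M\to L_\beta$ be the
transitive collapse. Then $\pi(\langle W,\xi\rangle)=\langle W\cap\delta,\xi\rangle$ is a candidate
at $\delta$.

A $<_L$-smaller candidate would belong to $L_\beta$, so it would be
$\langle W'\cap\delta,\zeta\rangle$ for some $\langle W',\zeta\rangle\in M$ with $W'\subs\lambda$
and $\langle W',\zeta\rangle<_L\langle W,\xi\rangle$. As $\zeta\notin g[T(W')\cap\delta]$,
elementarity gives $\zeta\notin g[T(W')]$. By minimality $T(W')$ is non-stationary, so it misses a
club that belongs to $M$ and hence contains $\delta$. This contradicts
$\langle\delta,W'\cap\delta\rangle\in P$. Therefore $g(\delta)=\xi$, although $\delta\in T(W)$.
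\end{proof}

The next lemma connects fat sets with the extent.

\begin{lemma}\label{lm:trans}
Let $Y$ be a $T_1$ space with $\hext(Y)\le\kappa$, and let $\langle Y_i:i\le\kappa\rangle$ be an
increasing continuous sequence of subsets such that each $Y\setm Y_i$ is $\kappa$-closed. If
$b_i\in Y_{i+1}\setm Y_i$ for $i<\kappa$, then
$\overline{\{b_i:i<j\}}\not\subs Y_j$ for some $j\le\kappa$.
\end{lemma}

\begin{proof}
Let $x$ be an accumulation point of $\{b_i:i<\kappa\}$, and let $j$ be least such that $x$ is an
accumulation point of $\{b_i:i<j\}$. Then $j$ is a limit ordinal. If $x\in Y_j$ then $x\in Y_l$ for
some $l<j$. So $x\notin\overline{\{b_i:l\le i<j\}}$, and $\{b_i:i<l\}$ already accumulates to $x$,
a contradiction.
\end{proof}

We now turn to spaces of regular cardinality. The following relative of the chain decomposition
lemma of \cite{JSS} combines Bernstein's classical construction with Pavlov's argument on traces
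\cite{P}.

\begin{lemma}\label{lm:reg}
Let $\rho\le\lambda$ be uncountable regular cardinals with $\lambda^{<\rho}=\lambda$, and assume
that either $\rho=\lambda$, or $\sigma^{<\rho}<\lambda$ for all $\sigma<\lambda$. Let $X$ be a
regular space with $|X|=\Delta(X)=\lambda$ that has no non-empty $\lambda$-resolvable subspace.
Then some $R\in\rcp X$ has a chain decomposition $\langle R_\alpha:\alpha<\lambda\rangle$ into sets
of size $<\lambda$ such that, for every $\alpha$, the $<\rho$-closure of $R_\alpha$ is included in
$R_{\alpha+1}$ and $R\setm R_\alpha$ is $<\rho$-closed.
\end{lemma}

\begin{proof}
The family $\mc F=\{\overline B:B\in[X]^{<\rho},\ |\overline B|=\lambda\}$ has at most $\lambda$
members, so we can pick distinct points $x_{F,\xi}\in F$ for $F\in\mc F$ and $\xi<\lambda$. The sets
$\{x_{F,\xi}:F\in\mc F\}$ cannot all be dense, hence some $Y\in\rcp X$ includes no member of $\mc F$.
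By our cardinal assumptions, every subset of $Y$ of size $<\lambda$ then has $<\rho$-closure of size
$<\lambda$.

Let $H$ be the set of points that lie in the $<\rho$-closure of $Y\setm S$ for all
$S\in[Y]^{<\lambda}$. A recursion of length $\lambda$ gives disjoint sets
$B_{x,\xi}\in[Y]^{<\rho}$ with $x\in\overline{B_{x,\xi}}$, for $x\in H$ and $\xi<\lambda$. Since $Y$
is not $\lambda$-resolvable, $H$ is not dense in $Y$. Take $R\in\rcp X$ with $R\subs Y\setm H$, and
for $x\in R$ fix $S_x\in[R]^{<\lambda}$ such that $x$ is not in the $<\rho$-closure of $R\setm S_x$.
It remains to choose the chain so that $R_{\alpha+1}$ includes the $<\rho$-closure of $R_\alpha$ and
includes $S_x$ for each $x\in R_{\alpha+1}$.
\end{proof}

\begin{corollary}\label{co:fat}
Let $\rho$ and $\lambda$ be as in lemma \ref{lm:reg}, let $\omega\le\kappa<\rho$, and assume that
there are $\lambda$ pairwise disjoint sets that are $\kappa$-fat in $\lambda$. Then every regular
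space $X$ with $|X|=\Delta(X)=\lambda$ and $\hext(X)\le\kappa$ has a non-empty $\lambda$-resolvable
subspace.
\end{corollary}

\begin{proof}
If not, take $R$ and its chain from lemma \ref{lm:reg}. We obtain a contradiction by showing that
$\bigcup_{\alpha\in S}(R_{\alpha+1}\setm R_\alpha)$ is dense in $R$ for every $\kappa$-fat
$S\subs\lambda$.

Let $Q\in\rcp R$. As $|Q|=\lambda$, there is a club of $\delta$ such that
$Q\cap R_\delta\not\subs R_\beta$ for all $\beta<\delta$. Let $\{\delta_i:i\le\kappa\}$ be a closed
subset of its intersection with $S$, enumerated increasingly. Lemma \ref{lm:trans}, applied to $Q$
and the sets $Q\cap R_{\delta_i}$, gives $j\le\kappa$ and a point of $Q$ in
$\cl R_{\delta_j}\setm R_{\delta_j}\subs R_{\delta_j+1}\setm R_{\delta_j}$.
\end{proof}

The remaining lemmas are for spaces whose size is a limit cardinal. \emph{Until the end of this
section we assume $\GS$ and fix an uncountable regular cardinal $\kappa$.} Let $\mc N$ be the class
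of double successor cardinals greater than $\kappa^{++}$. If $\nu\in\mc N$ then the $\kappa$-closure
of a set of size $\nu$ in a regular space has size $\nu$.

Under GCH, taking $\kappa$-closures may increase a cardinality of cofinality $\le\kappa$. For this
reason our decompositions will consist of sets that are closed only in a weak sense.

\begin{definition}
A subset $Z$ of a space $A$ is \emph{weakly closed} in $A$ if for all $\nu\in\mc N$ and
$B\in[Z]^\nu$ there is $B_0\in[B]^\nu$ whose $\kappa$-closure in $A$ is included in $Z$.
\end{definition}

Shrinking $B$ twice, we see that a weakly closed subset of a weakly closed subspace is weakly closed.

\begin{lemma}\label{lm:dec}
Let $A$ be a regular space of size $\theta>\kappa^{++}$, and let sets $h(x,\nu)\in[A]^{\le\nu}$ be
given for $x\in A$ and $\nu\in\mc N$. Then there are a chain decomposition
$\langle A_\alpha:\alpha<\cf(\theta)\rangle$ of $A$ into sets of size $<\theta$, and sets $A^*_\alpha$
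with $A_\alpha\subs A_\alpha^*\subs A_{\alpha+1}\cap\overline{A_\alpha}$, such that the following
hold, where $A_{\cf(\theta)}=A$.
\begin{enumerate}[(1)]
\item If $\theta$ is a successor cardinal then $|A_1|^+=\theta$. Otherwise the cardinals
$|A_\alpha|$ are strictly increasing.
\item If $x\in A_{\alpha+1}$ and $\nu\le|A_{\alpha+1}|$ then $h(x,\nu)\subs A_{\alpha+1}$.
\item All the sets $A_\alpha$ and $A^*_\alpha$ are weakly closed in $A$.
\item If $\eta\le\cf(\theta)$, $\cf(\eta)=\nu\in\mc N$ and $B\in[A_\eta]^\nu$, then there is
$B_0\in[B]^\nu$ such that $\cl B_0\subs A_\eta$ and $\cl(B_0\cap A_\alpha)\subs A^*_\alpha$ for club
many $\alpha<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Case 1.} $\theta$ is not the successor of a cardinal of cofinality $\le\kappa$.

Then every subset of $A$ of size $<\theta$ has size at most $\sigma$ for some $\sigma<\theta$ with
$\sigma^\kappa=\sigma\ge\kappa^{++}$. Closing it off in $\kappa^+$ steps, we can include it in a
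$\kappa$-closed set of size $\sigma$ that is closed under $h(\cdot,\nu)$ for all $\nu\le\sigma$. So
there is a chain satisfying (1) and (2) in which every $A_{\alpha+1}$ is $\kappa$-closed. Put
$A_\alpha^*=\cl A_\alpha$. If $\cf(\alpha)>\kappa$ then $A_\alpha$ is $\kappa$-closed. If $\alpha$ is
a limit with $\cf(\alpha)\le\kappa$ and $\nu\in\mc N$, then every $B\in[A_\alpha]^\nu$ has $\nu$ points
in some $A_{\beta+1}$ with $\beta<\alpha$. This proves (3), and (4) holds with $B_0=B$.

\smallskip
\noindent{\bf Case 2.} $\theta=\sigma^+$ and $\cf(\sigma)\le\kappa$.

Here $\sigma$ is singular, so $\theta\notin\mc N$. Identify $A$ with $\theta$. We use a coherent
matrix of small sets (compare the Jensen matrices of \cite{FM}), which we take from Todorcevic's
function $\rho_1$, see \cite{T}. Fix a $\square_\sigma$-sequence and let $C_{\alpha+1}=\{\alpha\}$.
Define $e_\alpha:\alpha\to\sigma$ for $\alpha<\theta$ by
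$$e_\alpha(\beta)=\max\{\otp(C_\alpha\cap\beta),\ e_{\min(C_\alpha\setm\beta)}(\beta)\},$$
with the convention $e_\beta(\beta)=0$. For $\gamma<\sigma$ put
$P_{\alpha,\gamma}=\{\beta<\alpha:e_\alpha(\beta)\le\gamma\}$. This set is covered by the sets
$P_{\alpha',\gamma}\cup\{\alpha'\}$ with $\alpha'$ among the first $\gamma+1$ elements of $C_\alpha$.
So $|P_{\alpha,\gamma}|\le|\gamma|+\omega$ by induction. Coherence gives
\begin{equation}\label{eq:coh}
P_{\alpha,\gamma}=P_{\delta,\gamma}\cap\alpha\quad\text{ for }\alpha\in\acc(C_\delta).
\end{equation}
Since $\cf(\sigma)\le\kappa$, a subset of $\alpha$ of size $\nu\in\mc N$ has $\nu$ points in some
$P_{\alpha,\gamma}$. Put $\alpha^*=\bigcup_{\gamma<\sigma}\cl P_{\alpha,\gamma}$. Then
$\alpha\subs\alpha^*\subs\overline\alpha$ and $|\alpha^*|\le\sigma$, and the same pigeonhole argument
shows that $\alpha^*$ is weakly closed.

Let $E$ be the club of limit ordinals $\delta\in[\sigma,\theta)$ such that $\alpha^*\subs\delta$ and
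$h(\alpha,\nu)\subs\delta$ for all $\alpha<\delta$ and $\nu<\sigma$ in $\mc N$. Let the $A_\alpha$
enumerate $\{0\}\cup E$, and let $A_\alpha^*=(A_\alpha)^*$. Then (1) and (2) hold. Consider
$\delta\in E$, $\nu\in\mc N$ and $B\in[\delta]^\nu$. If $\cf(\delta)\ne\nu$ then $B$ has $\nu$ points
below some $\alpha<\delta$, hence a subset of size $\nu$ whose $\kappa$-closure lies in
$\alpha^*\subs\delta$. If $\cf(\delta)=\nu$, choose $\gamma$ such that $B_0=B\cap P_{\delta,\gamma}$
has size $\nu$. By (\ref{eq:coh}) we have $\cl(B_0\cap\alpha)\subs\alpha^*\subs\delta$ for all
$\alpha\in\acc(C_\delta)$. Subsets of $\delta$ of size $\kappa$ are bounded, so also
$\cl B_0\subs\delta$. This proves (3) and (4).
\end{proof}

\begin{definition}
Let $\nu\in\mc N$. A \emph{$\nu$-block} in a space is a $\kappa$-closed subset of size $\nu$. A point
$y$ is a \emph{$\nu$-head} of a set $R$ if $y\in\cl(R\setm S)$ for every set $S$ of size $<\nu$.
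\end{definition}

A $\nu$-head of a block belongs to the block, and a $\nu$-head of a set is a $\nu$-head of every larger
set. Our first colouring deals with open sets in which all $\nu$-blocks have $\nu$-heads.

\begin{lemma}\label{lm:heads}
Every regular space $X$ has a colouring $c:X\to\Ord$ with the following property. If $\nu\in\mc N$,
the open set $U$ includes a closed set of size $\ge\nu$, and every $\nu$-block included in $U$ has a
$\nu$-head, then $\nu\subs c[U]$.
\end{lemma}

\begin{proof}
If $y$ is a $\nu$-head of $X$, choose $\nu$ disjoint sets of size $\le\kappa$, each having $y$ in its
closure, and let $H(y,\nu)$ be their union. Thus $|H(y,\nu)|=\nu$, and every neighbourhood of $y$
contains $\nu$ points of $H(y,\nu)$. For other $y$ let $H(y,\nu)=\empt$. Call $N\subs X$ \emph{good} if
it is weakly closed in $X$ and $H(y,\nu)\subs N$ whenever $y\in N$ and $\nu\le|N|$. For $U$ open and
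$\nu\in\mc N$ consider the ideal
$$\mc I(U,\nu)=\{Z\subs X:|Z\cap V|<\nu\text{ for every closed }V\subs U\}.$$
The lemma is the case $N=X$, $\Phi=\empt$ of the following claim.

\begin{claim}
For every good $N$ and every $\Phi\subs X$ there is $c:N\setm\Phi\to\Ord$ such that
$\nu\subs c[U\cap N\setm\Phi]$ whenever $\Phi\in\mc I(U,\nu)$, $N\notin\mc I(U,\nu)$, and every
$\nu$-block included in $U$ has a $\nu$-head.
\end{claim}

We use induction on $\theta=|N|$. For $\theta\le\kappa^{++}$ the claim is vacuous. Otherwise apply
lemma \ref{lm:dec} to $A=N$, with $h(y,\nu)=H(y,\nu)$ for $\nu\le\theta$. Each $A_\alpha$ is weakly
closed in $X$, and each $A_{\alpha+1}$ is good.

Suppose first that $\theta\in\mc N$, and let $G$ be the set of $\theta$-heads of $N\setm\Phi$ that lie
in $N$. By a recursion of length at most $\theta$ we choose, for $y\in G$ and $\xi<\theta$, a set
$B_{y,\xi}\subs N\setm\Phi$ of size $\le\kappa$ with $y\in\overline{B_{y,\xi}}$. At each step the sets
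chosen earlier are included in a single $A_\beta$ with $\beta<\theta$, and we take the new set disjoint
from this $A_\beta$. We give the points of $B_{y,\xi}$ the colour $\xi$, and let $Z$ be the union of all
these sets. Each difference $A_{\alpha+1}\setm A_\alpha$ meets at most one of them, so it contains at
most $\kappa$ points of $Z$. If $\theta\notin\mc N$, let $Z=\empt$.

Now put $\Phi_\alpha=\Phi\cup A_\alpha\cup(Z\cap A_{\alpha+1})$ and colour
$A_{\alpha+1}\setm\Phi_\alpha$ by the inductive hypothesis for the pair $A_{\alpha+1},\Phi_\alpha$.
These sets partition $N\setm(\Phi\cup Z)$, so $c$ is defined.

Let $U$ and $\nu$ be as in the claim, write $\mc I=\mc I(U,\nu)$, and let $\eta\le\cf(\theta)$ be least
with $A_\eta\notin\mc I$. If $\eta=\alpha+1$ then $\Phi_\alpha\in\mc I$, and the inductive hypothesis
applies. So let $\eta$ be a limit ordinal. Pick a closed $V\subs U$ with $|V\cap A_\eta|\ge\nu$. As
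$A_\eta$ is weakly closed, $V\cap A_\eta$ includes a $\nu$-block $R$, and $R$ has a $\nu$-head $y$.
Since $y$ has a closed neighbourhood included in $U$, we have $H(y,\nu)\notin\mc I$. So $H(y,\nu)$ is
not included in any $A_\alpha$ with $\alpha<\eta$. But $y\in A_{\alpha+1}$ for all large $\alpha<\eta$,
hence (2) of lemma \ref{lm:dec} yields
$$|A_\alpha|<\nu\le|A_\eta|\quad\text{ for all }\alpha<\eta.$$
If $\theta$ were a limit cardinal then (1) would make $\nu=|A_\eta|$ a limit cardinal, which it is not.
So $\theta$ is a successor, and (1) gives $\theta=\nu$. Now $|R\cap\Phi|<\nu$ shows that $y\in G$.
Therefore $U$ meets $B_{y,\xi}$ for each $\xi<\nu$.
\end{proof}

The second colouring deals with blocks that have no heads. It has one extra colour $*$, which marks a
dense set of points that are kept free for use at the next step of the recursion.

\begin{lemma}\label{lm:nohead}
Every regular space $A$ has a colouring $c_A:A\to\Ord\cup\{*\}$ such that
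\begin{enumerate}[(i)]
\item the points of colour $*$ are dense in $A$;
\item if $\nu\in\mc N$ and $R$ is a $\nu$-block in $A$ that satisfies $\hext(R)\le\kappa$ and has no
$\nu$-head, then $\nu\subs c_A[U]$ for every open $U\supset R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $f$ from lemma \ref{lm:fat}. We use induction on $\theta=|A|$. If $\theta\le\kappa^{++}$, let every
point have colour $*$. Otherwise apply lemma \ref{lm:dec} with all $h(x,\nu)$ empty, and put
$$K_\alpha=A_\alpha^*\setm A_\alpha,\qquad J_\alpha=A_{\alpha+1}\setm A_\alpha^*.$$
These subspaces partition $A$ and have size $<\theta$. On $J_\alpha$ let $c_A=c_{J_\alpha}$. On
$K_\alpha$ let $c_A$ be $c_{K_\alpha}$ with the colour $*$ replaced by $f(\alpha)$.

If $U\ne\empt$ is open and $\alpha$ is least with $U\cap A_{\alpha+1}\ne\empt$, then $U$ misses
$A_\alpha$ and hence $A_\alpha^*\subs\overline{A_\alpha}$. So $U$ meets $J_\alpha$, and (i) follows.

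Let $R$ and $U$ be as in (ii). For $x\in R$ fix $S_x\in[R]^{<\nu}$ with $x\notin\cl(R\setm S_x)$. Let
$\eta\le\cf(\theta)$ be least with $|R\cap A_\eta|=\nu$.

\smallskip
\noindent{\bf Case 1.} $\eta=\alpha+1$.

There are consecutive members $Z\subs Z'$ of the sequence
$A_\alpha\subs A_\alpha^*\subs A_{\alpha+1}$ with $|R\cap Z|<\nu=|R\cap Z'|$. The set
$(R\cap Z')\setm\bigcup\{S_x:x\in R\cap Z\}$ has size $\nu$. By weak closedness it has a subset $B$ of
size $\nu$ with $\cl B\subs Z'$. Then $\cl B\subs R$, and $\cl B$ misses $Z$ by the choice of the sets
$S_x$. Thus $\cl B$ is a $\nu$-block in $Z'\setm Z$, which is $K_\alpha$ or $J_\alpha$. It has no
$\nu$-head and $\hext(\cl B)\le\kappa$. By the inductive hypothesis all colours $\xi<\nu$ occur in
$U\cap Z'\setm Z$, and $c_A$ retains these colours.

\smallskip
\noindent{\bf Case 2.} $\eta$ is a limit ordinal.

Then $\cf(\eta)=\nu$ by the minimality of $\eta$. Apply (4) of lemma \ref{lm:dec} to $R\cap A_\eta$ to
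obtain $B_0$, and let $Y=\cl B_0\subs R\cap A_\eta$. For every $\beta<\eta$ the set
$\bigcup\{S_x\cap Y:x\in Y\cap A_\beta\}$ has size $<\nu$, so it is included in some $A_{\beta'}$ with
$\beta'<\eta$. Also, $B_0$ is not included in $A_\beta$. Hence there is a club $D\subs\eta$ such that
for all $\delta\in D$
\begin{enumerate}[(a)]
\item $Y\setm A_\delta$ is $\kappa$-closed;
\item $B_0\cap A_\delta\not\subs A_\beta$ for all $\beta<\delta$;
\item $\cl(B_0\cap A_\delta)\subs A_\delta^*$.
\end{enumerate}

Given $\xi<\nu$, lemma \ref{lm:fat} provides a closed set $\{\delta_i:i\le\kappa\}\subs D$, enumerated
increasingly, on which $f$ takes the value $\xi$. By (b) we may pick
$b_i\in B_0\cap A_{\delta_{i+1}}\setm A_{\delta_i}$. By (a), lemma \ref{lm:trans} applies to $Y$ and the
sets $Y\cap A_{\delta_i}$. It gives $j\le\kappa$ and a point $x\in Y\setm A_{\delta_j}$ in the closure of
$\{b_i:i<j\}$. By (c) we have $x\in K_{\delta_j}$. So $U$ meets $K_{\delta_j}$, and by (i) it contains a
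point to which $c_{K_{\delta_j}}$ gives the colour $*$. The colour of this point under $c_A$ is
$f(\delta_j)=\xi$.
\end{proof}

\section{The Main Result}

\begin{theorem}\label{tm:main}
Let $\kappa$ be an uncountable regular cardinal and $X$ a regular space with
$$\Delta(X)\ge\kappa\ge\hext(X).$$
If $V=L$ then $X$ is maximally resolvable. If $\Delta(X)>\kappa$ then the same conclusion follows from
$\GS$.
\end{theorem}

\begin{proof}
The hypotheses pass to the members of $\rcp X$. So by the remark after theorem \ref{tm:li} we may assume
that $|X|=\Delta(X)=\lambda$, and it suffices to find a non-empty $\lambda$-resolvable subspace. Recall
that $\GS$ holds in $L$. We shall need $V=L$ itself only in the last of three cases.

\medskip
\noindent{\bf Case 1.} $\lambda>\kappa$ is a limit cardinal.

Then $\mc N\cap\lambda$ is cofinal in $\lambda$. Let $c$ and $c_X$ be the colourings of $X$ given by
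lemmas \ref{lm:heads} and \ref{lm:nohead}. If $\lambda\subs c[U]$ for every non-empty open $U$ then $X$
is $\lambda$-resolvable. Otherwise fix a non-empty open $U_0$ and $\nu_0<\lambda$ with
$\nu_0\not\subs c[U_0]$.

Let $U\subs U_0$ be non-empty and open, and let $\nu\in\mc N$ satisfy $\nu_0\le\nu<\lambda$. Then
$\nu\not\subs c[U]$, although $U$ includes a closed set of size $\lambda$. By lemma \ref{lm:heads}, $U$
must include a $\nu$-block $R$ with no $\nu$-head. Being $\kappa$-closed, $R$ satisfies
$\hext(R)\le\kappa$, so $\nu\subs c_X[U]$ by lemma \ref{lm:nohead}. It follows that
$\lambda\subs c_X[U]$ for all such $U$, and $U_0$ is $\lambda$-resolvable.

\medskip
\noindent{\bf Case 2.} $\lambda>\kappa$ is a successor cardinal.

Lemma \ref{lm:fat} with $\eta=\nu=\lambda$ gives $\lambda$ disjoint sets that are $\kappa$-fat in
$\lambda$. Since $\lambda^{<\lambda}=\lambda$, corollary \ref{co:fat} applies with $\rho=\lambda$.

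\medskip
\noindent{\bf Case 3.} $\lambda=\kappa$.

Suppose that $X$ has no non-empty $\lambda$-resolvable subspace, and apply lemma \ref{lm:reg} with
$\rho=\lambda$. Thus $\overline{R_\alpha}\subs R_{\alpha+1}$ and $R\setm R_\alpha$ is
$<\lambda$-closed. Identify $R$ with $\lambda$, and let $E$ be the club of those $\delta$ for which
$R_\delta=\delta$. Apply lemma \ref{lm:L} to
$$P=\{\langle\delta,a\rangle:\delta\in E,\ a\subs\delta,\ \overline a\not\subs\delta\},$$
and give all points of $R_{\delta+1}\setm R_\delta$ the colour $g(\delta)$.

If $Q\in\rcp R$ and $\delta\in T(Q)$ then $\overline{Q\cap\delta}\subs Q$ meets
$R_{\delta+1}\setm R_\delta$. So $Q$ contains points of all $\lambda$ colours whenever $T(Q)$ is
stationary. As $R$ is not $\lambda$-resolvable, $T(Q)$ is non-stationary for some $Q\in\rcp R$. Hence
there is a club $D\subs E$, with $0\in D$, such that $Q\cap\delta$ is closed for all $\delta\in D$.

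We claim that every $B\in[Q]^\lambda$ has a complete accumulation point in $Q$. Here we follow the use of
rare sets in \cite{JSS}. Shrinking $B$, we may assume that it has at most one point in each interval
$[\delta,\delta')$ with $\delta,\delta'$ consecutive in $D$. Let $x\in Q$ be an accumulation point of
$B$, lying in the interval $[\delta,\delta')$. Since $x\notin\overline{B\cap\delta}$, we have
$x\in\overline{B\setm\delta'}$. But $R\setm\delta'$ is $<\lambda$-closed and does not contain $x$, so
every neighbourhood of $x$ contains $\lambda$ points of $B$. This proves the claim.

Now $|Q|=\Delta(Q)=\lambda$, so $Q$ is $\lambda$-resolvable by theorem \ref{tm:li}. This contradiction
completes the proof.
\end{proof}

\begin{corollary}
If $V=L$ then every regular space $X$ with $\Delta(X)>\ext(X)\ge\omega$ is maximally resolvable, and so is
every crowded countably compact regular space.
\end{corollary}

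\begin{proof}
For the first statement take $\kappa=\ext(X)^+$. A crowded countably compact regular space is Baire, hence
has no non-empty countable open subset, so for the second we may take $\kappa=\omega_1$.
\end{proof}

\begin{corollary}
Under $\GS$ every regular Lindel\"of space of uncountable dispersion character is maximally resolvable.
\end{corollary}

\begin{proof}
We may again assume that $|X|=\Delta(X)=\lambda$. If $\lambda=\omega_1$ then theorem \ref{tm:li} applies.
If $\lambda>\omega_1$ then the second part of theorem \ref{tm:main} applies with $\kappa=\omega_1$.
\end{proof}

\section{Maximal resolvability in ZFC}

No hypothesis beyond ZFC is used in this section. At suitable successor cardinals the fat sets required by
corollary \ref{co:fat} can be obtained without squares, from an argument in the style of Ulam's matrix and
the following theorem of Engelking and Kar\l owicz \cite{EK}. If $\kappa$ is infinite,
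$\sigma^\kappa=\sigma>1$ and $|I|\le2^\sigma$, then there are functions $h_i:I\to\sigma$, for $i<\sigma$,
such that every function from a subset of $I$ of size $\le\kappa$ into $\sigma$ is extended by some $h_i$.

\begin{theorem}\label{tm:zfc}
Let $\kappa$ and $\sigma$ be infinite cardinals with $\sigma^\kappa=\sigma$. Then every regular space $X$
with $\hext(X)\le\kappa$ and $|X|=\Delta(X)=\sigma^+$ is maximally resolvable.
\end{theorem}

\begin{proof}
Put $\lambda=\sigma^+$ and $\rho=\kappa^+$. These cardinals satisfy the assumptions of lemma \ref{lm:reg}.
By corollary \ref{co:fat}, applied to the members of $\rcp X$, and theorem \ref{tm:el}, we only need to
find $\lambda$ disjoint sets that are $\kappa$-fat in $\lambda$.

Take the functions $h_i$ for $I=\lambda$. For $0<\alpha<\lambda$ fix a surjection
$s_\alpha:\sigma\to\alpha$, and let $f_i(\alpha)=s_\alpha(h_i(\alpha))$. We claim that for each
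$\xi<\lambda$ there is $i<\sigma$ such that $f_i^{-1}\{\xi\}$ is $\kappa$-fat in $\lambda$. Otherwise
choose for each $i$ a club $D_i$ that witnesses the failure, and let $C$ be a closed subset of
$\bigcap_{i<\sigma}D_i\setm(\xi+1)$ of order type $\kappa+1$. Some $h_i$ satisfies
$s_\alpha(h_i(\alpha))=\xi$ for all $\alpha\in C$, and this contradicts the choice of $D_i$.

The same $i$ works for $\lambda$ many $\xi$, and the corresponding fibres of $f_i$ are as required.
\end{proof}

Each cardinal $\sigma=(2^\kappa)^{+n}$ with $n<\omega$ satisfies $\sigma^\kappa=\sigma$. So theorems
\ref{tm:zfc} and \ref{tm:el} have the following consequence. It applies to countably compact spaces with
$\kappa=\omega$, and to spaces of countable extent with $\kappa=\omega_1$.

\begin{corollary}
If $\kappa$ is infinite and $X$ is a regular space with $\hext(X)\le\kappa$ and
$$2^\kappa<\Delta(X)\le|X|<(2^\kappa)^{+\omega},$$
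then $X$ is maximally resolvable.
\end{corollary}

It remains open whether theorem \ref{tm:main} is provable in ZFC. The first cases to consider are regular
spaces of countable extent with $|X|=\Delta(X)=\omega_1$, and regular Lindel\"of spaces with
$|X|=\Delta(X)=\aleph_\omega$.

\end{document}
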